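\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Ha}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Hausdorff gauge of projections]{On the Hausdorff gauge of projections of planar self-similar sets with dense rotations}
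\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a planar self-similar set of Hausdorff dimension $0<t\le1$ with dense rotations. We prove that every orthogonal projection of $E$ has finite Hausdorff measure in the gauge $\rho^t2^{k\log_*(1/\rho)}$, where $\log_*$ is the inverse tower function and $k$ is any positive integer with $k(1-t)<1$. No separation or Diophantine condition is assumed. For each $t<1/2$ this is best possible: we construct sets for which $\rho^t2^{\log_*(1/\rho)}$ is an exact gauge of every projection. For each $t<1$ we show that a correction exponential in $\log_*$ is the best possible.
\end{abstract}
\maketitle

\section{Introduction}

Let $E\subset\R^2$ be a self-similar set with dense rotations, and suppose that $t=\dim_HE\in(0,1]$. Ero\u glu \cite{Er}, addressing a question of Mattila, proved that every orthogonal projection of $E$ is $\Ha^\gamma$-null, where $\gamma\ge t$ is the similarity dimension. Farkas \cite{Fa} replaced $\gamma$ by $t$, and extended the statement to $C^1$ images and to higher dimensions. On the other hand, every projection has dimension exactly $t$, by Peres and Shmerkin \cite{PSh} (see also \cite{HS}). The loss of size under projection is therefore smaller than any power, and the question is how large it must be.

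Quantitative results exist in dimension one. Ero\u glu bounded the projections of neighborhoods of a special class of sets with a Diophantine rotation, and Jia, Mangiapanello, Marshall and Risner \cite{JMMR} recently obtained nearly sharp bounds for particular examples. Nazarov, Peres and Volberg \cite{NPV} showed that almost every projection of the four-corner Cantor set, which has no rotations, is null in a gauge $\rho(\log1/\rho)^c$. For general sets with dense rotations we know of no gauge refinement of the theorems of Ero\u glu and Farkas.

Let $\log_*x$ be the number of times the logarithm has to be applied to $x$ to reach a value at most $1$. For $b>1$ put
\[
h_{t,b}(\rho)=\rho^{t}\,b^{\log_*(1/\rho)},
\]
and let $\Ha^{h_{t,b}}$ be the corresponding Hausdorff measure. Our main result is the following.

\medskip
{\bf Theorem A.} \emph{Let $E\subset\R^2$ be a self-similar set with dense rotations and $t=\dim_HE\in(0,1]$. Let $k$ be a positive integer with $k(1-t)<1$. Then the orthogonal projections of $E$ have uniformly bounded measure in the gauge $h_{t,2^k}$.}
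\medskip

The value $k=1$ is always allowed. Every projection is thus null in each gauge that is $o(h_{t,2})$, in particular in $\rho^t$ and $\rho^\gamma$. The theorem also holds for images under functions with H\"older gradient, and we deduce a version for radial projections.

The function $\log_*$ appeared in the Favard length bound of Peres and Solomyak \cite{PSo}, which was later improved to a power of the logarithm for the four-corner set \cite{NPV}. Below dimension one, $\log_*$ turns out to be the true order.

\medskip
{\bf Theorem B.} \emph{For every $t\in(0,1)$ there are $b<\infty$ and a strongly separated self-similar set of dimension $t$ with dense rotations, all of whose orthogonal projections have positive measure in the gauge $h_{t,b}$. If $t<1/2$ one can take $b=2$, and then every projection has positive and finite measure in this gauge.}
\medskip

In particular, for $t<1$ the factor $2^{k\log_*(1/\rho)}$ cannot be replaced by any positive power of a fixed iterate $\log\cdots\log(1/\rho)$. Let $b(t)$ be the supremum of those $b$ for which all projections of all sets of dimension $t$ with dense rotations have finite $\Ha^{h_{t,b}}$ measure. The two theorems give
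\[
b(t)=2\quad(0<t<\tfrac12),\qquad\quad 2^{\lceil1/(1-t)\rceil-1}\le b(t)<\infty\quad(0<t<1).
\]
So the base $2$ stops being optimal above $t=1/2$, and $b(t)\to\infty$ as $t\to1$. We do not determine the exact value of $b(t)$ for $1/2\le t<1$, and we make no claim of sharpness at $t=1$.

\medskip
\noindent\emph{Example.} Let $0<r<1/9$ and $\la=re^{\ii\al}$. For almost every $\al$, every projection of $\{\sum_{j\ge0}\pm\la^j\}$ has positive and finite measure in the gauge $h_{t,2}$, where $t=\log2/\log(1/r)$.
\medskip

As in \cite{Er}, the proof of Theorem A piles up cylinders over a point by repeated doubling. As in \cite{Fa}, we use disjoint cylinders and a Vitali covering in place of a measure. Two observations remove all Diophantine hypotheses. The doubling needs only Dirichlet's theorem, and it is enough to turn the pile into a prescribed direction at the scales given by continued fraction denominators. Section \ref{s2} contains this argument and is complete for $k=1$. Section \ref{s3} proves the proposition that allows $k$ doublings at each level of the tower. Theorem B is proved in Section \ref{s4}.

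\section{Projections of sets with dense rotations}\label{s2}

We begin with notation. We identify $\R^2$ with $\C$ and put $\pi_\theta(z)=\im(e^{-\ii\theta}z)$. Up to isometry these are all the orthogonal projections. We write $\|x\|=\dist(x,2\pi\mathbb Z)$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the system and on parameters that have been fixed. The gauge $h=h_{t,b}$ has jumps, but this is harmless, since $h(2\rho)\asymp h(\rho)$ and $h(\rho)\lesssim h(\rho')$ for $\rho\le\rho'\le1$.

Let $E$ be the attractor of finitely many contracting similitudes $F_i$ with ratios $r_i$, and let $r_{\min}=\min r_i$. For a word $u=u_1\cdots u_n$ let $F_u=F_{u_1}\circ\cdots\circ F_{u_n}$, let $r_u$ be its ratio, and put $E_u=F_u(E)$.

The system has \emph{dense rotations} if the orthogonal parts of the $F_u$ form an infinite set. Some $F_u$ then preserves orientation and rotates by an irrational multiple of $\pi$. Indeed, otherwise the orthogonal parts would form a group whose rotation subgroup is a finitely generated abelian torsion group, hence finite. So this definition agrees with that of \cite{Er}.

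\begin{theorem}\label{main}
Suppose that $E$ has dense rotations, $t=\dim_HE\in(0,1]$, and $k\ge1$ is an integer with $k(1-t)<1$. Put $h=h_{t,2^k}$. Then $\sup_\theta\Ha^h(\pi_\theta E)<\infty$.
\end{theorem}

\begin{definition}
Words $u_1,\dots,u_N$ form an \emph{$(N,\rho)$-pile of width $C_0$} if they all have ratio $\rho$, the sets $E_{u_i}$ are pairwise disjoint, and $\diam\pi_\phi(\bigcup_iE_{u_i})\le C_0\rho$ for some $\phi$.
\end{definition}

We need two standard lemmas. The second goes back to \cite{PSh}.

\begin{lemma}\label{pack}
If the sets $E_u$, $u\in\mathcal U$, are pairwise disjoint, then $\sum_{u\in\mathcal U}r_u^t\le1$.
\end{lemma}
\begin{proof}
A finite subfamily of the $F_u$ is strongly separated and has its attractor in $E$. Its similarity dimension is therefore at most $t$.
\end{proof}

\begin{lemma}\label{sub}
Let $0\le s_0<t$. After a similarity change of coordinates, there are $\la=re^{\ii\al}$ and a finite set $\cA\ni0$ with the following properties. We have $r<1/4$, $\al/\pi\notin\mathbb Q$, and $\#\cA=r^{-s}$ with $s_0<s<t$. The $2\#\cA$ maps $z\mapsto\la z+\sigma+\ep$, $\sigma\in\cA$, $\ep\in\{0,1\}$, are of the form $F_u$ and send $E$ to pairwise disjoint sets.
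\end{lemma}
\begin{proof}
Fix $s_1\in(s_0,t)$. For small $\delta$ the set $E$ contains at least $\delta^{-s_1}$ points at mutual distances greater than $2\delta\diam E$. They lie in disjoint sets $E_u$ with $r_{\min}\delta<r_u\le\delta$. These words have length $O(\log1/\delta)$. Since planar rotations commute, their linear parts take at most $(\log1/\delta)^{O(1)}$ values.

Keep the words with the most frequent linear part. Append a common suffix of bounded length so that this linear part becomes multiplication by a number $\la_0$ with $\arg\la_0\notin\pi\mathbb Q$. For small $\delta$ we get maps $z\mapsto\la_0z+c$, $c\in\mathcal C$, with disjoint images and $\#\mathcal C>|\la_0|^{-s_0}$. Choose coordinates in which $0,1\in\mathcal C$. For large $p$ take $\la=\la_0^p$ and $\cA=\{\sum_{j=1}^{p-1}c_j\la_0^j:c_j\in\mathcal C\}$. Lemma \ref{pack} gives $s<t$.
\end{proof}

Fix such a subsystem with $k(1-s)<1$. Put
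\[
\cS_n(\mathcal B)=\Big\{\sum_{j=0}^{n-1}c_j\la^j:c_j\in\mathcal B\Big\},\qquad \cS_n=\cS_n(\cA+\{0,1\}),\qquad\Delta_n=\cS_n-\cS_n .
\]
These sets increase with $n$. For $x\in\cS_n$ the map $z\mapsto\la^nz+x$ is some $F_u$, and different digit strings give disjoint images of $E$.

\begin{proposition}\label{key}
There are $\kappa\in(0,1)$, integers $0<N_1<N_2<\cdots$ with $N_{l+1}\le2N_l$, and a nonempty open set $U\subset\R^k$ with the following property. For each $a\in U$ there are $\theta$ and nonzero points $z_i^l\in\Delta_{N_l}$ such that
\[
|\pi_{\theta+a_i}(z_i^l)|\lesssim r^{(1+\kappa)N_l}\qquad(1\le i\le k,\ l\ge1).
\]
\end{proposition}

For $k=1$ this is trivial: take $z_1^l=1$ and $\theta=-a_1$. The case $k\ge2$ is proved in Section \ref{s3}.

\begin{lemma}\label{piles}
There is $C_0$ such that for every $g\ge1$ there is a $(2^{kg},\rho)$-pile of width $C_0$ with $\log_*(1/\rho)\le g+C_0$.
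\end{lemma}
\begin{proof}
We construct integers $n_1<n_2<\cdots$ in blocks of $k$. Fix $a^0\in U$. Choose large $n_1<\dots<n_k$ with $(n_i\al)_{i\le k}$ close to $a^0$ modulo $2\pi$.

Suppose that $n=n_{gk}$ has been chosen. By Dirichlet's theorem there is an integer $1\le q\le7r^{-2n}$ with $\|q\al\|\le r^{2n}$. For $j=gk+1,\dots,gk+k$ in turn, let $l=l(j)$ be least with $\kappa N_l/3\ge\max(q,n_{j-1})$, and choose
\[
n_j\in[(1+\kappa/3)N_l,\ (1+2\kappa/3)N_l],\qquad n_j\equiv n_{j-k}\pmod q .
\]
Then $n_j\lesssim\max(q,n)$. Consequently
\begin{equation}\label{growth}
n_{gk+k}\le e^{Cn_{gk}}\qquad\text{and}\qquad\|(n_j-n_{j-k})\al\|\lesssim nr^{2n},
\end{equation}
with constants independent of the first block. It follows that $n_{gk+i}\al$ converges modulo $2\pi$, as $g\to\infty$, to some $a_i$, and that
\[
\|n_j\al-a_i\|\lesssim r^{3n_j/2}\qquad\text{when }j\equiv i\pmod k .
\]
We have $a\in U$ if the first block was chosen suitably. Apply Proposition \ref{key} to $a$.

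For $j>k$ with $j\equiv i\pmod k$, write $z_i^{l(j)}=x_j-y_j$ with distinct $x_j,y_j\in\cS_{N_{l(j)}}\subset\cS_{n_j-n_{j-1}}$. Then
\[
|\pi_\theta(\la^{-n_j}(x_j-y_j))|=r^{-n_j}|\pi_{\theta+n_j\al}(z_i^{l(j)})|\lesssim r^{\kappa N_{l(j)}/3}+r^{n_j/2}\lesssim r^{n_{j-1}/2},
\]
which is summable in $j$. Let $J=gk+k$. The points
\[
\sum_{j=k+1}^J\la^{n_J-n_j}w_j,\qquad w_j\in\{x_j,y_j\},
\]
are $2^{kg}$ distinct elements of $\cS_{n_J}$, because the summands occupy disjoint ranges of digits. Their images under $\pi_{\theta+n_J\al}$ lie within $O(r^{n_J})$ of each other. So the corresponding words form a pile of bounded width, with $\rho=r^{n_J}$.

Finally, for a large constant $C'$ the numbers $Y_g=C'n_{gk}$ satisfy $Y_{g+1}\le e^{Y_g}$, by \eqref{growth}. Hence $\log_*(1/\rho)\le g+O(1)$.
\end{proof}

Theorem \ref{main} is the case $G=\pi_\theta$ of the next statement.

\begin{proposition}\label{cover}
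There is $C<\infty$ such that $\Ha^h(G(E))\le C$ for every real function $G$ that has a H\"older continuous gradient near $E$ and satisfies $|\nabla G|\le1$ on $E$.
\end{proposition}
\begin{proof}
Rescale so that $\diam E=1$. Let $o$ be a word with linear part $z\mapsto\la z$. Let $q$ be a large continued fraction denominator of $\al/2\pi$. Every angle is within $10/q$ of some $j\al$ with $0\le j<q$. Lemma \ref{piles} gives a pile $u_1,\dots,u_N$, with direction $\phi$ and width $C_0$, such that
\[
\rho\ge1/q,\qquad N\gtrsim2^{k\log_*q}.
\]
By Lemma \ref{pack}, $N\le q$.

Let $v$ be a word with $r_v\le e^{-q}$. If $q$ is large, then on the convex hull of $E_v$ the gradient of $G$ is within $1/q$ of that of some $c\pi_\theta$ with $0\le c\le1$. We can choose $j<q$ so that, for $w=vo^j$, the linear part of $\pi_\theta\circ F_w$ is $r_w\pi_{\phi'}$ with $\|\phi'-\phi\|\le10/q$. Then
\begin{equation}\label{turned}
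\diam G\Big(\bigcup_{i\le N}E_{wu_i}\Big)\le(C_0+11)\,r_w\rho .
\end{equation}

Put $\beta=r_{\min}r^q/q$, $\delta_n=e^{-q}\beta^n$ and $X_0=E$. Given $X_n$, let $Y_n$ be a maximal subset of it with mutual distances greater than $2\delta_n$. For $y\in Y_n$ choose $v$ with $y\in E_v$ and $r_{\min}\delta_n<r_v\le\delta_n$, and take $w$ as above. Put $K_y=E_{wu_1}$ and $\rho_y=r_w\rho$. Then $K_y\subset\bar B(y,\delta_n)$ and $\delta_{n+1}\le\rho_y\le\delta_n$. Define
\[
X_{n+1}=\{x\in X_n:\dist(x,K_y)>\rho_y\text{ for all }y\in Y_n\}.
\]
The sets $K_y$, taken over all generations, are pairwise disjoint. So $\sum_n\#Y_n\,\delta_{n+1}^t\le1$ by Lemma \ref{pack}. Hence there is $n\le N\beta^{-t}$ with
\[
\#Y_n\,\delta_n^t\le1/N .
\]
The set $G(X_n)$ is covered by $\#Y_n$ intervals of length $8\delta_n$.

By \eqref{turned}, $G(E\setminus X_n)$ is covered by intervals $I_y$, $y\in Y_0\cup\dots\cup Y_{n-1}$, of length $(C_0+15)\rho_y$. Each $I_y$ contains the images of $N$ disjoint cylinders of ratio $\rho_y$. Select a disjoint subfamily of the $I_y$ whose threefold enlargements cover their union. The cylinders belonging to the selected intervals are all disjoint. So $N\sum\rho_y^t\le1$, the sum being over the selected $y$.

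Thus $G(E)$ has a cover by intervals $I$ with
\[
\sum|I|^t\lesssim1/N,\qquad\exp(-e^{Cq})\le\delta_n\le|I|\lesssim e^{-q}.
\]
For large $q$ we have $\log_*(1/|I|)\le\log_*q+3$. Therefore $\sum h(|I|)\lesssim2^{k\log_*q}/N\lesssim1$, with a constant independent of $G$. Let $q\to\infty$.
\end{proof}

\noindent{\bf Applications to visibility.} For any point $p$, the set $E\setminus\{p\}$ is a countable union of cylinders $E_u$, each lying in a disc that misses $p$. Finitely many suffice if $p\notin E$. Applying Proposition \ref{cover} to constant multiples of $\arg(F_u(\cdot)-p)$ gives the following.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the radial projection of $E$ from any point $p$ has $\sigma$-finite $\Ha^h$ measure. The measure is finite if $p\notin E$.
\end{corollary}

\section{Aligning several differences at once}\label{s3}

Here we prove Proposition \ref{key} for $k\ge2$. Put $d=k-1$, so that $ks>d$ and $s<1$. Let $\mathcal O=\{z\in\C^k:|z_i-1|<1/2\text{ for all }i\}$. For $z\in\mathcal O$ put $\arg z=(\arg z_i)_{i\le k}$ and
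\[
QX=(X_i-X_k)_{i\le d}\quad(X\in\R^k),\qquad L_{z,\theta}\,x=\big(\im(e^{\ii\theta}x_i/z_i)\big)_{i\le k}\quad(x\in\C^k).
\]
We will solve $Q(\arg z-a)=0$ by successive approximation, and $QL_{z,\theta}$ is the linearization of this equation. Digits from $\cA$ give the linearized image nearly full dimension, and digits from $\{0,1\}$ give Fourier decay. This division of labor comes from Shmerkin \cite{Sh}.

Let $Z\in\mathcal O$ be the random point with coordinates $Z_i=1+\sum_{j\ge1}\ep_{ij}\la^j$, where the $\ep_{ij}$ are independent and uniform in $\{0,1\}$. We will use the standard inequalities
\begin{equation}\label{fourier}
\sup_y\nu(B(y,\tfrac1R))\lesssim R^{-n}\!\int_{|\xi|\le R}|\hat\nu|,\qquad\int_{|\xi|\le R}|\hat\nu|^2\lesssim R^n\sup_y\nu(B(y,\tfrac1R))
\end{equation}
for probability measures $\nu$ on $\R^n$.

The first lemma is the Erd\H os--Kahane argument; compare \cite{SS}. Put
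\[
\Phi_m(\eta)=\prod_{j=0}^{m-1}|\cos(\pi\im(\eta\la^j))|\qquad(\eta\in\C).
\]

\begin{lemma}\label{EK}
For each $\ep\in(0,1)$ there is $c>0$ with the following property. For every $R\ge1$ there is a union $\mathcal E_R$ of $O(R^{3\ep})$ unit discs such that $\Phi_m(\eta)\le R^{-c}$ whenever $|\eta|\le R$, $\eta\notin\mathcal E_R$ and $r^m\le R^{\ep-1}$.
\end{lemma}
\begin{proof}
Assume that $R$ is large. Let $J=\lfloor(1-\ep)\log R/\log(1/r)\rfloor$, so that $\Phi_m\le\Phi_J$. Let $K_j$ be the integer nearest to $y_j=\im(\eta\la^j)$. We have $y_j=2\re(\la^{-1})y_{j+1}-r^{-2}y_{j+2}$. So $K_{j+1}$ and $K_{j+2}$ leave at most $C$ possibilities for $K_j$. They leave only one if $y_j,y_{j+1},y_{j+2}$ are all within a small constant $\sigma$ of integers.

If $\Phi_J(\eta)>R^{-c}$, then $|y_j-K_j|\ge\sigma$ for at most $c'J$ indices $j<J$, where $c'\to0$ as $c\to0$. There are $O(R^{2\ep})$ possibilities for $(K_{J-2},K_{J-1})$. Hence for small $c$ there are at most
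\[
O(R^{2\ep})\,C^{3c'J}\sum_{j\le c'J}\binom Jj\lesssim R^{3\ep}
\]
possibilities for $(K_0,K_1)$. Since $\la\notin\R$, this pair determines $\eta$ up to a bounded error.
\end{proof}

Taking $3\ep=1/(2k)$, we obtain $c_1\in(0,1/2]$ such that
\begin{equation}\label{c1}
\big|\{\xi\in[-R,R]:\Phi_m(\xi w)>R^{-c_1}\}\big|\lesssim R^{1/(2k)}\qquad(r\le|w|\le2,\ 1\le R\le r^{-m}).
\end{equation}
Applying \eqref{fourier} and \eqref{c1} to the law of $\pi_\theta(Z_i)$ gives, for all intervals $I$,
\begin{equation}\label{frost}
\Pb(\arg Z_i\in I)\lesssim|I|^{c_1}.
\end{equation}

The next lemma is a Marstrand-type statement in which the parameter $Z$ is confined to a fractal. General projection theorems of this kind are due to Orponen \cite{Or} and to Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}. We prove the case we need directly.

\begin{lemma}\label{ent}
Let $\mathcal N_n(z,\theta)$ be the number of balls of radius $r^n$ needed to cover $QL_{z,\theta}(\cS_n(\cA)^k)$. If $\theta$ is uniform and independent of $Z$, then
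\[
\Ex\log\mathcal N_n(Z,\theta)\ge(d-o(1))\,n\log(1/r)\qquad(n\to\infty).
\]
\end{lemma}
\begin{proof}
Put $\omega=(Z,\theta)$ and $\delta=r^n$. Let $x_1,\dots,x_k$ be independent sums $\sum_{j\ge0}\sigma_j\la^j$ with independent uniform digits $\sigma_j\in\cA$. By strong separation, two such sums whose digits first differ at place $j$ are at distance $\asymp r^j$. Hence $x_l$ lies in a given ball of radius $\rho$ with probability $O(\rho^s)$.

Let $\xi$ be an independent vector with density $\varphi(y)=c\exp(-\sqrt{1+|y|^2})$ on $\R^d$. Put
\[
X=L_\omega x,\qquad Y=\delta^{-1}QX+\xi ,
\]
and let $f$ be the density of $Y$ given $\omega$. We first show that
\begin{equation}\label{flat}
\Ex\|\nabla f\|_1\to0\qquad(n\to\infty).
\end{equation}
Fix $i\le d$. Let $e_i$ be the $i$-th unit vector and $\partial=\partial/\partial y_i$. For a digit string $u$ define
\[
f_u(y)=\Ex\big[\varphi(y-\delta^{-1}QX)\,1_{\{x_i\text{ begins with }u\}}\,\big|\,\omega\big],\qquad M_u=\partial\log f_u .
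\]
Every derivative of $\varphi$ is $O(\varphi)$. So the derivatives of $\log f_u$ of orders one to three are uniformly bounded.

Let $u_j$ be the string of the first $j$ digits of $x_i$. Given $(\omega,Y,u_j)$, the next digit has distribution $p_j(\sigma)=f_{u_j\sigma}(Y)/f_{u_j}(Y)$. Therefore $W_j=M_{u_j}(Y)$ is a bounded martingale for this filtration. Put $B_j=1-\sum_\sigma p_j(\sigma)^2$.

\smallskip
\emph{Step 1: there is $c>0$ such that $\sum_{j<n}B_j\ge cn$ with probability $1-o(1)$.}
Fix $\ep>0$ with $2\ep<ks-d$. With probability $1-o(1)$ we have $|Y|\lesssim1/\delta$, and hence $f(Y)\ge\delta^{d+\ep}$.

Let $x'$ be an independent copy of $x$ and $X'=L_\omega x'$. If $x_i$ and $x_i'$ share their first $n$ digits, then $|X-X'|\lesssim|Q(X-X')|+\delta$. Since $\varphi*\varphi(y)\lesssim e^{-|y|/2}$, it follows that
\[
\Ex[f_{u_n}(Y)\mid\omega]\lesssim\prod_{l=1}^k\Ex\big[e^{-c|X_l-X_l'|/\delta}\,\big|\,\omega\big].
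\]
Averaging over $\theta$ shows that each factor has mean $\lesssim\Ex\min(1,\delta/|x_l-x_l'|)\lesssim\delta^s$. By Markov's inequality, applied to each factor and then to $f_{u_n}(Y)$, we get $f_{u_n}(Y)\le\delta^{ks-\ep}$ with probability $1-o(1)$.

So if $\sigma_j$ denotes the actual digit of $x_i$, then with probability $1-o(1)$
\[
\sum_{j<n}-\log p_j(\sigma_j)=\log\frac{f(Y)}{f_{u_n}(Y)}\gtrsim n .
\]
The $j$-th summand has bounded conditional variance. Its conditional mean is the entropy of $p_j$, which is $O(\sqrt{B_j})$. Chebyshev's inequality gives $\sum_{j<n}\sqrt{B_j}\gtrsim n$ with probability $1-o(1)$, and Cauchy--Schwarz finishes the step.

\smallskip
\emph{Step 2: for all large $N$ and all $j<n$, with a constant independent of $N,j,n$,}
\begin{equation}\label{step2}
\Ex[B_jW_j^2]\lesssim r^{-N}\,\Ex|W_{j+N}-W_j|+r^N .
\end{equation}
Let $u$ have length $j$. Let $v,v'$ extend $u$ by $N$ digits and differ in the first added digit. Let $x_v,x_{v'}$ be the corresponding finite sums, and put $w=f_vf_{v'}/f_u$.

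For $l\in\{n-j+N,\ n-j+N+1\}$ consider the measure-preserving transformation of $\omega$ that flips $\ep_{il}$. We mark the transformed objects with a tilde. The flip changes $e^{\ii\theta}/Z_i$ by
\[
\tau=\pm e^{\ii\theta}\la^lZ_i^{-2}(1+O(r^l)).
\]
It therefore changes $\delta^{-1}QX$ by $\delta^{-1}\im(\tau x_i)\,e_i$. Put $\eta_v=\delta^{-1}\im(\tau x_v)$. The change is $(\eta_v+O(r^{2N}))e_i$ if $x_i$ begins with $v$, and $(\eta_v+O(r^N))e_i$ if $x_i$ begins with $u$. The same holds for $v'$.

Since $|x_v-x_{v'}|\asymp r^j$ and $\la\notin\R$, at least one of the two values of $l$ makes $\eta=\eta_v-\eta_{v'}$ satisfy $|\eta|\asymp r^N$. For this $l$ and $\tilde y=y+\eta_ve_i$ we have $\tilde w(\tilde y)\asymp w(y)$ and
\[
\tilde M_v(\tilde y)=M_v(y)+O(r^{2N}),\qquad\tilde M_{v'}(\tilde y)=M_{v'}(y)+\eta\,\partial M_{v'}(y)+O(r^{2N}).
\]
Subtracting, we obtain
\[
(w|\partial M_{v'}|)(y)\lesssim r^{-N}(w|M_v-M_{v'}|)(y)+r^{-N}(\tilde w|\tilde M_v-\tilde M_{v'}|)(\tilde y)+r^Nw(y).
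\]
Integrate in $y$, bound the middle term by its sum over both values of $l$, and take expectations. This gives
\[
\Ex\int w\,|\partial M_{v'}|\lesssim\Ex\int w\,\big(r^{-N}|M_v-M_{v'}|+r^N\big).
\]
Integration by parts gives $\int wM_{v'}(M_v+M_{v'}-M_u)=-\int w\,\partial M_{v'}$. Since all the functions $M$ are bounded, we conclude that
\[
\Ex\int wM_u^2\lesssim\Ex\int w\,\big(r^{-N}|M_v-M_u|+r^{-N}|M_{v'}-M_u|+r^N\big).
\]
Now sum over $u,v,v'$. We have $\sum_{v,v'}w=f_u(1-\sum_\sigma(f_{u\sigma}/f_u)^2)$, $\sum_{v'}w\le f_v$ and $\sum_vw\le f_{v'}$. This yields \eqref{step2}.

\smallskip
\emph{Step 3: proof of \eqref{flat}.}
Orthogonality of martingale increments gives $\sum_j\Ex|W_{j+N}-W_j|^2\lesssim N$. Average \eqref{step2} over $j<n$, let $n\to\infty$, and then let $N\to\infty$. We obtain $n^{-1}\sum_{j<n}\Ex[B_jW_j^2]\to0$. By Step 1, $\min_{j<n}|W_j|\to0$ in probability. Given $\ep'>0$, stop the martingale when first $|W_j|\le\ep'$, or at time $n$. This shows that $\Ex\|\partial f\|_1=\Ex|W_0|\le\ep'+o(1)$, which proves \eqref{flat}.

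\smallskip
\emph{Step 4: entropy.}
Fix $\omega$, and let $H_n$ be the differential entropy $H(Y)$. For an independent vector $S$, Gibbs' inequality and the bound on $\nabla\log f$ give
\[
H(Y+S)-H(Y)\le\Ex_S\int(f(y)-f(y+S))\log\frac{f(y)}{f(y+S)}\,dy\lesssim\|\nabla f\|_1\,\Ex|S|^2 .
\]
Take $S=\xi'/r$, where $\xi'$ is a copy of $\xi$. Then $Y+S=r^{-1}(r^{1-n}QX+\xi')+\xi$, so $H(Y+S)\ge H_{n-1}+d\log(1/r)$. By \eqref{flat}, $\Ex H_n\ge\Ex H_{n-1}+d\log(1/r)-o(1)$. Since $H_n\le\log\mathcal N_n(\omega)+O(1)$, the lemma follows.
\end{proof}

We pass from the average over $\theta$ to every $\theta$ by the method of \cite{PSh}.

\begin{lemma}\label{unif}
For each $\ep\in(0,1)$ there is an open set $V\subset\mathcal O$ with $\Pb(Z\in V)>0$ and the following property. For all $z\in V$, $\theta$ and $m$ there is a random $x\in\cS_m(\cA)^k$ such that
\[
\Pb\big(QL_{z,\theta}\,x\in B(y,\rho)\big)\lesssim\rho^{d-\ep}\qquad(y\in\R^d,\ \rho\ge r^m),
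\]
with a constant independent of $z,\theta,m$.
\end{lemma}
\begin{proof}
Let $C_1$ bound the diameters of all the sets $QL_{z,\theta}(\cS_m(\cA)^k)$ with $z\in\mathcal O$. Let $P(z,\theta)$ be the largest size of a subset of $\cS_\ell(\cA)^k$ whose images under $QL_{z,\theta}$ have mutual distances greater than $2C_1r^\ell$. Then $P$ is lower semicontinuous, and $P\gtrsim\mathcal N_\ell$ uniformly in $\ell$.

By Lemma \ref{ent} we can fix $\ell$ and a point $z^0$ in the support of $Z$ such that $\log P(z^0,\cdot)$ has mean greater than $(d-\ep)\ell\log(1/r)$. By semicontinuity there is a continuous $\chi<\log P(z^0,\cdot)$ whose mean has the same property. By compactness of the circle, $\chi<\log P(z,\cdot)$ for all $z$ in a neighborhood $V$ of $z^0$. Unique ergodicity of the rotation by $\ell\al$ now gives
\[
\prod_{j<J}P(z,\theta+j\ell\al)\gtrsim r^{-(d-\ep)J\ell}
\]
uniformly in $z\in V$, $\theta$ and $J$.

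Let $x=\sum_{j<\lfloor m/\ell\rfloor}\la^{j\ell}x^{(j)}$, where the $x^{(j)}$ are independent and $x^{(j)}$ is uniform on a set realizing $P(z,\theta+j\ell\al)$. Two outcomes that first differ at $j$ have images more than $C_1r^{(j+1)\ell}$ apart. So a ball of diameter $C_1r^{J\ell}$, with $J\le\lfloor m/\ell\rfloor$, determines $x^{(0)},\dots,x^{(J-1)}$. The claim follows.
\end{proof}

We now fix the constants. Apply Lemma \ref{EK} with $\ep_2=c_1/200$, and let $c_2\le\ep_2$ be the resulting exponent. Let $\Theta_R$ be the set of arguments, modulo $\pi$, of the centers of the resulting discs. Thus $\#\Theta_R\lesssim R^{3\ep_2}$. Take $V$ from Lemma \ref{unif} with $\ep=c_2/2$, and put $\kappa=c_2/(20k)$. Let
\[
N_1=2,\qquad N_{l+1}=\lceil3N_l/2\rceil,\qquad n_l=\lceil(1+\kappa)N_l\rceil,\qquad m_l=N_{l+1}-n_l .
\]
For large $l$ we have $N_l/3\le m_l\le N_l/2$. Let $\mathcal R_l$ be the set of powers of two in $[r^{-\kappa N_l/4},r^{-N_l}]$. Call $z\in\mathcal O$ \emph{$l$-good} if
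\[
\dist(n_l\al-\arg z_i,\Theta_R)>R^{-1/2}\qquad(i\le k,\ R\in\mathcal R_l),
\]
the distance being taken modulo $\pi$.

\begin{lemma}\label{newton}
Let $l$ be large and $a\in\R^k$. Let $z\in V\cap\Delta_{N_l}^k$ be $l$-good, with $|Q(\arg z-a)|\le r^{(1+2\kappa)N_l}$. Then there is a random $z'\in\Delta_{N_{l+1}}^k$ such that
\[
|z'-z|\lesssim r^{n_l},\qquad|Q(\arg z'-a)|\le r^{(1+2\kappa)N_{l+1}},
\]
and $\Pb(\arg z_i'\in I)\lesssim r^{c_1m_l/2}$ for every $i$ and every interval $I$ of length $r^{N_{l+1}}$.
\end{lemma}
\begin{proof}
Drop the index $l$ from $N_l,n_l,m_l$, and put $L=L_{z,n\al}$. Take $x$ from Lemma \ref{unif} with $\theta=n\al$, and let $\nu$ be the law of $Lx$. Let $x^\circ$ be independent and uniform on $\cS_m(\{0,1\})^k$. Let $\zeta\in\Delta_m^k$ be the difference of two independent copies of $x+x^\circ$. The law of $L\zeta$ has Fourier transform $|\hat\nu|^2\Psi$, where
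\[
\Psi(\xi)=\prod_{i\le k}\Phi_m(\xi_ie^{\ii n\al}/z_i)^2 .
\]

First let $R=r^{-m}$. By \eqref{fourier} and Lemma \ref{unif}, $\int_{|\xi|\le R}|\hat\nu|^2\lesssim R^{1+\ep}$. By \eqref{c1}, $\Psi\le R^{-2c_1}$ on this ball outside a set of measure $O(R^{1/2})$. Hence
\begin{equation}\label{upper}
\sup_y\Pb(L\zeta\in B(y,r^m))\lesssim R^{-k}(R^{1/2}+R^{1+\ep-2c_1})\lesssim r^{(d+c_1)m}.
\end{equation}

Next put $\tau=-r^{-n}Q(\arg z-a)$ and $\delta=r^{(1+10\kappa)m}$. Note that $|\tau|\le r^{\kappa N-1}$. We claim that
\begin{equation}\label{lower}
\Pb(|QL\zeta-\tau|\le\delta)\gtrsim\delta^d .
\end{equation}
Take a real even Schwartz function $\psi\le1_{B(0,1)}$ such that $\hat\psi$ has compact support and $\hat\psi(0)>0$. One example is $(1-|y|^2)\psi_0(Ky)^2$ with $K$ large, where $\psi_0$ is nonzero, real, even, Schwartz, band-limited and bounded by $1$. The probability in \eqref{lower} is at least
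\[
\delta^d\int_{\R^d}\hat\psi(\delta\xi)\,|\hat\nu(Q^*\xi)|^2\,\Psi(Q^*\xi)\cos(2\pi\xi\cdot\tau)\,d\xi .
\]
For $|\xi|\le R_0=r^{-\kappa N/2}$ the integrand is nonnegative. It is bounded below on a fixed ball about $0$, because $L\zeta$ is bounded. So this range contributes $\gtrsim1$ to the integral.

Now let $|\xi|\asymp R$ with $R_0\le R\lesssim1/\delta$. Some coordinate of $Q^*\xi$ has size $\asymp R$. Since $z$ is $l$-good and $10\kappa<\ep_2$, Lemma \ref{EK} applies to the corresponding factor of $\Psi$. It gives $\Psi(Q^*\xi)\lesssim R^{-2c_2}$. Moreover, by \eqref{fourier} and Lemma \ref{unif},
\[
\int_{|\xi|\lesssim R}|\hat\nu(Q^*\xi)|^2d\xi\lesssim R^d\max(R^{-1},r^m)^{d-\ep}\lesssim R^{\ep+10\kappa d}\le R^{c_2}.
\]
Summing over dyadic $R$, the range $|\xi|>R_0$ contributes $O(R_0^{-c_2})$. This proves \eqref{lower} for large $l$.

Condition $\zeta$ on the event in \eqref{lower}, and put $z'=z+\la^n\zeta\in\Delta_{N_{l+1}}^k$. Then
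\[
\arg z'=\arg z+r^nL\zeta+O(r^{2n}).
\]
So $|Q(\arg z'-a)|\le r^n\delta+O(r^{2n})\le r^{(1+2\kappa)N_{l+1}}$ for large $l$. If in addition $\arg z_i'\in I$, then $L\zeta$ lies in a fixed ball of radius $O(r^m)$. By \eqref{upper} and \eqref{lower}, this has conditional probability $\lesssim r^{(c_1-10\kappa d)m}\le r^{c_1m/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The series $\sum_l\sum_{R\in\mathcal R_l}R^{3\ep_2-c_1/8}$ converges. By \eqref{frost} and the Borel--Cantelli lemma, $Z$ has a value $z^*\in V$ such that for all large $l$
\begin{equation}\label{start}
\dist(n_l\al-\arg z_i^*,\Theta_R)>R^{-1/8}\qquad(i\le k,\ R\in\mathcal R_l).
\end{equation}
Take $l_0$ large. Let $z^{l_0}$ be obtained from $z^*$ by keeping the first $N_{l_0}$ digits of each coordinate. Put
\[
U=\{a\in\R^k:|Q(\arg z^{l_0}-a)|<r^{(1+2\kappa)N_{l_0}}\}.
\]
Given $a\in U$, generate $z^{l_0+1},z^{l_0+2},\dots$ by Lemma \ref{newton}, stopping if some $z^l$ is not $l$-good. All these points are within $O(r^{N_{l_0}})$ of $z^*$, so they lie in $V$.

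Suppose that the process stops at $l$ because of $i$ and $R\in\mathcal R_l$. Then $\arg z_i^l$ is within $R^{-1/2}$ of one of $O(R^{3\ep_2})$ numbers $\vartheta$ that depend only on $l$ and $R$. By \eqref{start} we must have $R^{-1/8}\lesssim r^{N_{l_0}}$, and hence $R^{-1/2}\le r^{N_{l_0+1}}$.

Let $j$ be the largest index with $r^{N_j}\ge R^{-1/2}$. Then $l_0<j<l$, and $\arg z_i^j$ is within $O(r^{N_j})$ of $\vartheta$. Since $m_{j-1}\ge N_{j+1}/7$ and $r^{N_{j+1}}<R^{-1/2}$, Lemma \ref{newton} bounds the probability of this event by $O(r^{c_1m_{j-1}/2})=O(R^{-c_1/28})$. So the probability of ever stopping is
\[
\lesssim\sum_{l\ge l_0}\sum_{R\in\mathcal R_l}R^{3\ep_2-c_1/28}.
\]
This is less than $1$ for large $l_0$, uniformly in $a$.

Take an outcome that never stops, and let $z=\lim z^l$. Then $Q(\arg z-a)=0$, which means that $\arg z_i=\theta+a_i$ for some $\theta$ and all $i$. Also $|z-z^l|\lesssim r^{(1+\kappa)N_l}$. Discarding the indices $l<l_0$ completes the proof.
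\end{proof}

\section{Sets for which the estimate is sharp}\label{s4}

\begin{theorem}\label{sharp}
For each $t\in(0,1)$ there are $b<\infty$ and a strongly separated self-similar set $E$ of dimension $t$ with dense rotations such that $\inf_\theta\Ha^{h_{t,b}}(\pi_\theta E)>0$. For $t<1/2$ this holds with $b=2$.
\end{theorem}

We need a digit set with few differences and no three points on a line. As in Erd\H os, F\"uredi, Pach and Ruzsa \cite{EFPR}, we take a generic planar image of Behrend's sphere \cite{Be}.

Let $D$ be a large integer. Let $\Lambda$ be a largest subset of $\{0,\dots,D-1\}^D$ lying on a sphere about the origin, so that $D^{D-3}\le\#\Lambda\le D^D$. Let $\Gamma=\{-D,\dots,D\}^D$. Define $r$ and $s$ by
\[
\#\Lambda=r^{-t},\qquad\#\Gamma=r^{-s}.
\]
Then $s\to t$ as $D\to\infty$, and we assume that $s<1$. Choose $\al\in[0,2\pi]$ and $T$ in the unit polydisc of $\C^D$, uniformly and independently. Put $\la=re^{\ii\al}$ and $T\cdot v=\sum T_jv_j$. Let $E$ be the attractor of the maps
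\[
z\mapsto\la z+T\cdot v,\qquad v\in\Lambda .
\]

Call $T$ \emph{admissible} if $|T\cdot v|\ge r^{1/2}$ for all nonzero $v\in\Gamma$. This fails with probability at most $r^{1-s}<1$. Let $\mathcal P$ be the set of power series with coefficients in $\Gamma$ and nonzero constant term. Since $D^2r^{1/2}\to0$, for large $D$ and admissible $T$ we have
\begin{equation}\label{trans}
|T\cdot P(\la)|\ge\tfrac12r^{1/2},\qquad\Big|\frac{\partial}{\partial\al}\arg\big(T\cdot P(\la)\big)\Big|\le\frac14\qquad(P\in\mathcal P).
\end{equation}
In particular $E$ is strongly separated and has dimension $t$. Almost surely it has dense rotations.

Truncating $P$ after $L$ terms changes $P(\la)$ by $O(r^L)$, and there are at most $r^{-sL}$ such truncations. Call an integer $d$ \emph{$(\phi,L)$-resonant} if
\[
|\pi_{\phi+d\al}(T\cdot P(\la))|\le r^L\qquad\text{for some }P\in\mathcal P .
\]

\begin{lemma}\label{small}
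Suppose that $s<1/2$. There is $c>0$ such that for almost every $(T,\al)$ with $T$ admissible, the following hold for all large $L$ and all $\phi$.
\begin{enumerate}
\item[(a)] At most one integer in $[L,e^{cL}]$ is $(\phi,L)$-resonant.
\item[(b)] If $P,P'\in\mathcal P$ have linearly independent constant terms, then $|\pi_\phi(T\cdot P(\la))|$ and $|\pi_\phi(T\cdot P'(\la))|$ are not both at most $r^L$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, there are truncated series $P,P'$ and an integer $1\le g\le e^{cL}$ with
\[
\arg(T\cdot P'(\la))-\arg(T\cdot P(\la))-g\al\in\pi\mathbb Z+O(r^L).
\]
By \eqref{trans}, the derivative of the left side in $\al$ has modulus between $g/2$ and $3g/2$. So for fixed $T,P,P',g$ this event has probability $O(r^L)$. The total probability is $O(e^{cL}r^{(1-2s)L})$, which is summable for small $c$.

If (b) fails, then $|\im(T\cdot P(\la)\,\overline{T\cdot P'(\la)})|\lesssim r^L$ for the truncations. Some $2\times2$ minor of $(P(\la),P'(\la))$ is a nonzero integer plus $O(D^2r)$, with an absolute constant. So for fixed $\al$ the pair $(T\cdot P(\la),T\cdot P'(\la))$ has bounded density and bounded support in $\C^2$. The event therefore has probability $O(r^L)$, and the total probability is $O(r^{(1-2s)L})$. Apply the Borel--Cantelli lemma in both cases.
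\end{proof}

For general $t$, fix an integer $k$ with $k>(k+1)t$. Take $D$ so large that $k-(k+1)s\ge2\eta$ for some $\eta\in(0,1)$. Call nonzero integers $g_1,\dots,g_j$ \emph{lacunary} if $|g_{i+1}|\ge4|g_i|$ for all $i<j$. Given such integers and $P_0,\dots,P_j\in\mathcal P$, put $g_0=0$ and
\begin{equation}\label{Z}
Z_i=e^{-\ii g_i\al}P_i(\la)\in\C^D=\R^{2D}.
\end{equation}
Wedge products below are taken over $\R$. For a set $I$ of $j+1$ real coordinates, $\det_I$ denotes the corresponding minor.

\begin{lemma}\label{dioph}
There are integers $1=A_0<A_1<\dots<A_k$, depending only on $k$, such that the following holds if $D$ is large. For almost every $\al$ there is $B$ such that for all $1\le j\le k$, all vectors \eqref{Z} with $g=|g_j|\ge B$, and all $I$,
\[
|{\det}_I(Z_0,\dots,Z_{j-1},\ii Z_j)|\ge g^{-A_{j-1}-1}\quad\Longrightarrow\quad|{\det}_I(Z_0,\dots,Z_j)|\ge g^{-A_j}.
\]
\end{lemma}
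\begin{proof}
Given $A_{j-1}$, put $q'=A_{j-1}+2$, $q=2^jq'$ and $A_j=2q(3q+k+2)$. Assume that $D\ge2q(k+1)^2$ for each $j$.

Only $j+1$ coordinates of each $P_i$ enter the two minors. Truncate them so that both minors change by at most $g^{-A_j}$. There are $O(g^{A_j(k+1)^2/D})=O(g^{A_j/(2q)})$ possible truncations, and $O(g^k)$ choices of $g_1,\dots,g_j$ and $I$. Fix these data. Let $f(\al)=\det_I(Z_0,\dots,Z_j)$ be the resulting function.

Expanding along the last vector, we can write $f=\re F$, and the other minor as $\re(\ii F)$, where
\[
F(\al)=\sum_{\nu=1}^{2^{j-1}}e^{-\ii g_jx_\nu\al}F_\nu(\al),\qquad x_\nu=1+\frac{\pm g_1\pm\dots\pm g_{j-1}}{g_j}\in[\tfrac23,\tfrac43].
\]
The derivatives of the $F_\nu$ of each fixed order are bounded independently of the data. It suffices to estimate the measure of the set
\[
S=\{\al:|F|\ge\tfrac12g^{1-q'},\ |f|\le2g^{-A_j}\}.
\]

The polynomials $p_\pm(x)=\prod_\nu(x\mp x_\nu)^{q'}$ have resultant bounded away from zero. So there is a polynomial $p$ of degree less than $q$, with bounded coefficients, such that $p\equiv1\pmod{p_+}$ and $p\equiv0\pmod{p_-}$. Let $\mathsf D=(\ii/g_j)\,d/d\al$. Since $p(\mathsf D)(e^{-\ii g_jx\al}G)=e^{-\ii g_jx\al}p(x+\mathsf D)G$, we get
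\[
2p(\mathsf D)f=F+O(g^{-q'}).
\]
Hence for large $g$ we have $\max_{1\le l<q}|f^{(l)}|\ge g^{-q'}$ on $S$.

The derivatives of $f$ up to order $q$ are $O(g^q)$. So $S$ is covered by $O(g^{q+q'})$ intervals, on each of which one derivative $f^{(l)}$, $1\le l<q$, has modulus at least $g^{-q'}/2$. We use the standard sublevel estimate: if $|f^{(l)}|\ge\mu$ on an interval, then $\{|f|\le\ep\}$ has measure $O((\ep/\mu)^{1/l})$ there. It gives $|S|\lesssim g^{3q-A_j/q}$.

Summing over the data gives $O(g^{k+3q-A_j/(2q)})=O(g^{-2})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{lemma}\label{large}
If $D$ is large, there is $c>0$ with the following property. For almost every $(T,\al)$ with $T$ admissible there is $K$ such that, for all large $L$ and all $\phi$, at most $K$ integers in $[L,e^{cL}]$ are $(\phi,L)$-resonant.
\end{lemma}
\begin{proof}
Choose $c$ with $cA_k<\eta\log(1/r)$. We first claim that almost surely, for all large $L$, the following holds. If $Z_0,\dots,Z_k$ are as in \eqref{Z}, with $|g_i|\le e^{cL}$ and $|\pi_{\phi'}(T\cdot Z_i)|\le r^L$ for some $\phi'$ and all $i$, then
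\begin{equation}\label{wedge}
|Z_0\wedge\dots\wedge Z_k|\le r^{\eta L}.
\end{equation}
To see this, fix $\al$, truncate the $P_i$ after $L$ terms, and round $\phi'$ to a multiple of $r^L$. This leaves $O(e^{ckL}r^{-L-(k+1)sL})$ choices of data. The real linear map $T\mapsto(\pi_{\phi'}(T\cdot Z_i))_{i\le k}$ has Jacobian $|Z_0\wedge\dots\wedge Z_k|$. If this is at least $r^{\eta L}/2$, then all $k+1$ values are $O(r^L)$ with probability $O(r^{(k+1-\eta)L})$. The total probability is $O(e^{ckL}r^{\eta L})$, which is summable. This proves the claim.

Take $B$ from Lemma \ref{dioph}, and increase it if necessary. Suppose that $[L,e^{cL}]$ contains more than $K=2\cdot8^kB$ resonant integers. Choose a $B$-separated set $S_k$ of $2\cdot8^k$ of them. Given $S_j$, cut its convex hull into eight equal intervals, and let $S_{j-1}$ be the part of $S_j$ in the most populated one. Pick $d_0\in S_1$, and let $d_j$ be a point of $S_j$ farthest from $d_0$. The integers $g_j=d_j-d_0$ are lacunary, and $|g_1|\ge B$.

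Form the vectors \eqref{Z} from series $P_j$ that witness the resonance of $d_j$. The real functional $\ell(Z)=\pi_{\phi+d_0\al}(T\cdot Z)$ satisfies $|\ell(Z_j)|\le r^L$. By \eqref{trans}, $|\ell(\ii Z_j)|\gtrsim1$. We show by induction that
\[
|Z_0\wedge\dots\wedge Z_j|\ge|g_j|^{-A_j}\qquad(1\le j\le k).
\]
By the induction hypothesis, or by $|Z_0|\ge1/2$ when $j=1$, we have $|Z_0\wedge\dots\wedge Z_{j-1}|\ge|g_j|^{-A_{j-1}}$. Contracting $Z_0\wedge\dots\wedge Z_{j-1}\wedge\ii Z_j$ with $\ell$ gives
\[
\pm\ell(\ii Z_j)\,Z_0\wedge\dots\wedge Z_{j-1}+O(r^L).
\]
The error is negligible by the choice of $c$. So $|Z_0\wedge\dots\wedge Z_{j-1}\wedge\ii Z_j|\gtrsim|g_j|^{-A_{j-1}}$. As $B$ is large, some minor satisfies the hypothesis of Lemma \ref{dioph}, and this completes the induction.

For $j=k$ the wedge product has norm at least $e^{-cA_kL}>r^{\eta L}$. This contradicts \eqref{wedge}.
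\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $(T,\al)$, with $T$ admissible and $\al/\pi$ irrational, for which Lemma \ref{large} holds for $L\ge L_0$. If $t<1/2$, take $D$ so large that $s<1/2$, and use Lemma \ref{small} instead, with $K=1$.

Let $J$ be an interval of length $r^n$, and let $\theta$ be arbitrary. Consider the tree of words $u$ of length at most $n$ such that $\pi_\theta(E_u)$ meets $J$. Suppose that a word of length $n-d$ has two children in this tree. Then two points of $\pi_\theta^{-1}(J)$ differ by $\la^{n-d}\,T\cdot P(\la)$ for some $P\in\mathcal P$. So $d$ is $(\theta-n\al,L)$-resonant for every $L\le d$.

Put $L_{g+1}=\lfloor e^{cL_g}\rfloor$. If $L_0$ is large, the numbers $Y_g=cL_g/2$ satisfy $Y_{g+1}\ge e^{Y_g}$. Hence $[L_0,n]$ is covered by $\log_*n+O(1)$ of the intervals $[L_g,L_{g+1}]$. So the tree branches at no more than $K\log_*n+O(1)$ levels.

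Each word has at most $\#\Lambda$ children. If $t<1/2$ and $d\ge L_0$, it has at most two. This follows from Lemma \ref{small}(b), because no three points of $\Lambda$ are collinear. The tree therefore has $O(b^{\log_*n})$ words of length $n$, where $b=(\#\Lambda)^K$ in general and $b=2$ if $t<1/2$.

Let $\mu$ be the uniform self-similar measure on $E$. Each of these words carries mass $r^{nt}$, so $\mu(\pi_\theta^{-1}J)\lesssim h_{t,b}(|J|)$, uniformly in $\theta$ and $J$. The same bound follows for all short intervals. The mass distribution principle gives the theorem.
\end{proof}

Together with Theorem \ref{main}, this proves Theorem B.

It remains to justify the example in the introduction. Take $D=1$, $\Lambda=\{0,1\}$, $\Gamma=\{-1,0,1\}$ and $T=1$. The attractor is similar to the set in the example. For $r<1/9$ we have $s<1/2$ and $|P(\la)|\ge7/8$, and the derivative in \eqref{trans} is at most $r/((1-r)(1-2r))<1/4$. So the proof of Lemma \ref{small}(a) applies. Part (b) is not needed, as there are only two digits.

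\end{document}
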